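# Sharp gradient growth in the concavity principle on spheres and symmetric spaces, and the failure of log-concavity on $\mathbb{CP}^m$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The concavity principle of Langford and Scheuer, and its extension by Aryan and Law, allow no growth of the right-hand side in $|\nabla u|$. We prove a concavity principle for fully nonlinear degenerate elliptic equations that allows the growth $|\nabla u|^{2\delta}$, where $\delta$ is the pinching constant of the symmetric space. On the sphere this is quadratic growth. The exponent is sharp, and the boundary hypothesis is necessary for the conclusion. We also show that every manifold of dimension at least three and nonconstant curvature contains smooth strictly convex domains whose first Dirichlet eigenfunction has a nonconvex superlevel set. This disproves the log-concavity conjecture for $\mathbb{CP}^m$, $m\ge2$.

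## 1. Introduction

A function is *concave* if it is concave along geodesics. We study
$$F(x,u,|\nabla u|,-\nabla^2u)=0\quad\text{in }\Omega\subset M^n,\qquad n\ge2,\tag{1}$$
and write $F=F(x,r,s,A)$.

### Known results

Langford and Scheuer [LS] treat $F=f(s,A)-b(x,r,s)$ on domains of $\mathbb S^n$ with convex closure. Here $f$ is isotropic, nondecreasing and convex in $A$, and $b$ is concave in $(x,r)$ and strictly decreasing in $r$. They prove that a solution $u\in C^2(\Omega)\cap C^1(\bar\Omega)$ is concave under two further conditions:

- **(M)** $f$ and $-b$ are nondecreasing in $s$.
- **(LS)** $(u\circ\gamma)'(0)>(u\circ\gamma)'(1)$ for every nonconstant minimizing geodesic $\gamma:[0,1]\to\bar\Omega$ starting on $\partial\Omega$.

Aryan and Law [AL] extended this theorem, with the same hypotheses on the equation, to locally symmetric spaces of nonnegative curvature.

Condition (M) excludes even the equation $-\Delta u=\lambda_1+|\nabla u|^2$ for the logarithm of the first Dirichlet eigenfunction. On the sphere, particular equations with such gradient terms have been treated by differentiating the equation and deforming the problem. See Lee and Wang [LW] for the eigenfunction, and Liang and Wang [LiW] for torsion and Lane–Emden equations.

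A conjecture attributed to Z. Lu asserts that the first eigenfunction of every convex domain in $\mathbb{CP}^m$ is log-concave; see [X, §1]. It has been proved under additional boundary curvature assumptions by Xia [X] and Cho [C], and under a symmetry assumption, for $m\le4$, by Hsu [H].

### New results

Let $M$ be locally symmetric, with $0\le k\le\sec\le K$ and $K>0$, and put $\delta=k/K$. Thus $\delta=1$ for spheres, and $\delta=1/4$ for the complex, quaternionic and Cayley projective spaces.

Let $\Omega\subset M$ be a domain carrying a continuous function $h$ that is uniformly concave on compact subsets. Any domain in an open hemisphere qualifies. If $k>0$, so does any domain whose closure is compact and convex with nonempty boundary: the function $h=\sin(\sqrt k\operatorname{dist}(\cdot,\partial\bar\Omega))$ satisfies $h''\le-kh$ along unit speed geodesics [P, §3.3].

Let $I$ be an open interval. Let $\mathcal D$ be a closed $O(n)$-invariant set of symmetric matrices containing all $A\ge0$. We assume that $F:\Omega\times I\times[0,\infty)\times\mathcal D\to\mathbb R$ is continuous and satisfies the following conditions, where $F^+=\max(F,0)$.

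- **(F1)** $F$ is $O(n)$-invariant in $A$, and nondecreasing in $A$ and in $r$.
- **(F2)** For each $s$ and each geodesic $\gamma$ in $\Omega$, the function $(t,r,A)\mapsto F(\gamma(t),r,s,A)$ is convex on $\{A\ge0\}$.
- **(F3)** $F(x,r,\theta s,\theta^{2\delta}A)\le F^+(x,r,s,A)$ for $0<\theta\le1$ and $A\ge0$.
- **(F4)** Either $F$ is strictly increasing in $r$, or $F$ is defined for all symmetric $A$, uniformly elliptic, and locally Lipschitz in $s$.

**Theorem 1.** *Assume (F1)–(F4). A solution $u\in C^2(\Omega;I)$ of (1) is concave if and only if*

**(B)** *there is a concave $W\in C^2(\Omega;I)$ with $W\ge u$ in $\Omega$ and $W=u$ outside a compact subset of $\Omega$.*

Condition (M) implies (F3), but (F3) is much weaker when $\delta>0$. For example, let $F=f(A)-b(x,r,s)$ with $f$ convex and $f(0)=0$. Then (F3) holds whenever $s^{-2\delta}b$ is nonincreasing in $s$. So $b$ may grow like $|\nabla u|^2$ on $\mathbb S^n$, and like $|\nabla u|^{1/2}$ on $\mathbb{CP}^m$. As in [LS], no differentiability of $F$ is needed.

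Condition (B) is a curved form of Korevaar's condition [K] that tangent planes near the boundary lie above the graph. It allows $u\to-\infty$ at $\partial\Omega$. It is automatic for logarithms of Dirichlet solutions on strictly convex domains (Proposition 6), so the theorem of Lee and Wang is a special case.

Since (B) is necessary, every solution covered by [LS], or by [AL] with $k>0$, satisfies our hypotheses if $f$ and $b$ are continuous. This last remark uses their theorems. We do not derive (B) from (LS) directly, and we do not know whether (LS) can replace (B) under (F3).

**Theorem 2 (sharpness).** *Let $M$ be a nonflat locally symmetric space with $\sec\ge0$. Let $\delta=\min\sec/\max\sec$ and $\kappa>2\delta$. Then there are an arbitrarily small ball $\Omega$, a constant $N>0$, a smooth concave $q>1$, and a nonconcave $u\in C^\infty(\bar\Omega;(-1,1))$ that satisfies both (B) and (LS) and solves*
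$$-\Delta u=q(x)-u+N|\nabla u|^\kappa .$$

With $I=(-1,1)$, this equation satisfies (F1)–(F4), except that $\kappa$ replaces $2\delta$. In higher rank $\delta=0$, so there no positive power is admissible.

**Theorem 3.** *Let $M$ be any Riemannian manifold of dimension $n\ge3$, and let $o$ be a point where the sectional curvatures are not all equal. Every neighbourhood of $o$ contains a smooth convex domain, with positive definite second fundamental form, whose first Dirichlet eigenfunction and torsion function both have a nonconvex superlevel set.*

In particular, **the log-concavity conjecture is false on $\mathbb{CP}^m$ for every $m\ge2$.** Together with Schur's lemma, [BL] and [LW], Theorem 3 also gives a characterization. A connected manifold with $n\ge3$ and $\sec\ge0$ has log-concave first eigenfunctions on all small convex domains if and only if it has constant curvature.

### Method

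The midpoint argument of [LS, AL] contracts the Hessian only in directions normal to the geodesic. We gain the tangential direction by letting the weights in Korevaar's three-point function vary. This produces errors that can be absorbed on short geodesics. We therefore lower $W$ towards $u$ in small steps and restore concavity after each step, using a penalized envelope that involves only short geodesics. The use of envelopes goes back to Alvarez, Lasry and Lions [ALL]. Iterated envelopes were used in the Heisenberg group by Liu and Zhou [LZ].

For Theorem 3 we construct a convex wedge whose opening angle has a nondegenerate minimum at a point where the edge has zero curvature. Corner asymptotics were used to disprove log-concavity of Robin eigenfunctions in [ACH].

For a unit vector $T$, we write $\mathcal R=R(\cdot,T)T$ for the Jacobi operator, which is nonnegative on the sphere. Tangent spaces along a geodesic are identified by parallel transport. Scalars in matrix formulas stand for multiples of the identity.

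## 2. Short chords

A *chord* is a unit speed geodesic $\gamma:[-\alpha,\beta]\to\Omega$ with $\alpha,\beta\ge0$. For $i\in\{-,+\}$ put
$$d=\alpha+\beta,\quad z=\gamma(0),\quad t_-=-\alpha,\quad t_+=\beta,\quad x_i=\gamma(t_i),\quad\mu_i=1-|t_i|/d .$$
Then
$$\sum\mu_i=1,\quad\sum\mu_it_i=0,\quad\sum\mu_it_i^2=\alpha\beta,\quad\sum\mu_i|t_i|=2\alpha\beta/d.\tag{2}$$
Short chords with $\alpha,\beta>0$ form a manifold, parametrized by $(x_-,x_+,\mu_+)$.

**Lemma 4.** *For every $L$ there are $C,d_1>0$ with the following property. Let $v_\pm$ and $\varphi$ be $C^2$ functions. Suppose that*
$$\Phi=\sum\mu_iv_i(x_i)-\alpha\beta d^2-\varphi(z)$$
*satisfies $D\Phi=0$ and $D^2\Phi\le0$ at a chord with $\alpha,\beta>0$ and $d\le d_1$. Put $p_i=\nabla v_i(x_i)$ and $p=\nabla\varphi(z)$. Suppose that $|p_i|\le L$, and let $B_i\ge-\nabla^2v_i(x_i)$ with $0\le B_i\le L$.*

*Then there are $\theta_i\in(0,1]$ and positive definite symmetric $V_i$ with $\|V_i\|\le\theta_i^\delta$ such that*
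$$\big||p|-\theta_i|p_i|\big|\le C|t_i|d^2,\qquad-\nabla^2\varphi(z)\le\sum\mu_iV_iB_iV_i+C\alpha\beta d.\tag{3}$$

*Proof.* Let $T=\dot\gamma$. Since $\nabla R=0$, the operator $\mathcal R$ is constant along $\gamma$. Put
$$a_i=\tfrac16\big(d^2-(d-|t_i|)^2\big)=O(|t_i|d),\qquad V_i=\exp\big(-a_i(\mathcal R+k\,T\otimes T)\big).$$
Choose $\theta_i\in[e^{-Ka_i},1]$ with $|e^{-a_i\mathcal R}p_i|=\theta_i|p_i|$. Then $\|V_i\|\le e^{-ka_i}\le\theta_i^\delta$.

*First variation.* Let $m=(v_+(x_+)-v_-(x_-))/d$. Varying $\beta$ alone gives
$$\mu_+(\langle p_+,T\rangle-m)=\alpha(d^2+2\beta d).$$
With the analogous identity for $\alpha$, this gives $\langle p_i,T\rangle=m+O(d^3)$. In particular $m=O(1)$. Sliding the chord along its geodesic gives $\langle p,T\rangle=\sum\mu_i\langle p_i,T\rangle$. Hence $\langle p-p_i,T\rangle=O(|t_i|d^2)$.

Next, vary the chord by normal Jacobi fields that vanish at the endpoint other than $x_i$. With $S(t)=\sin t/t$, we get
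$$S(d\sqrt{\mathcal R})\,p_i^\perp=S\big((d-|t_i|)\sqrt{\mathcal R}\big)\,p^\perp .$$
Since $(\log S)'(t)=-t/3+O(t^3)$, the tangential and normal relations give
$$p=e^{-a_i\mathcal R}p_i+O(|t_i|d^2).\tag{4}$$
This proves the first part of (3). It also gives $p_i=p+O(|t_i|d)$.

*Second variation.* Fix a unit vector $\xi$ at $z$. Let $\Gamma(\varepsilon,\cdot)$ be the unit speed geodesic starting at $\exp_z(\varepsilon\xi)$ in the direction of the parallel transport of $T+\varepsilon\frac{\beta-\alpha}3\mathcal R\xi$. At $\varepsilon=0$ put $Y=\partial_\varepsilon\Gamma$ and $Z=D_\varepsilon\partial_\varepsilon\Gamma$.

The Jacobi field $Y$ has $Y(0)=\xi$ and $Y'(0)=\frac{\beta-\alpha}3\mathcal R\xi$. Since $\frac12t_i^2-\frac{\beta-\alpha}3t_i=a_i$, we obtain
$$Y(t_i)=\xi-a_i\mathcal R\xi+O(|t_i|d^3),\qquad Y'=O(d).$$
Differentiating the Jacobi equation, using $\nabla R=0$ and the Bianchi identity as in [LS, Lemma 3.1], gives
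$$Z''+\mathcal RZ+4R(Y,T)Y'=0.$$
Also $Z(0)=0$ and $Z'(0)=O(1)$. Hence $Z$ and $Z''$ are $O(d)$. Taylor's formula and (2) give $\sum\mu_iZ(t_i)=O(\alpha\beta d)$.

Now take the endpoints of the varied chord to be $\Gamma(\varepsilon,t_i+\varepsilon\tau_i)$, where
$$\tau_i=-ka_i\langle\xi,T\rangle=O(|t_i|d).$$
Their velocities are $\xi_i=V_i\xi+O(|t_i|d^3)$, and their accelerations are $Z(t_i)+2\tau_iY'(t_i)$. With dots denoting $\varepsilon$-derivatives,
$$\begin{aligned}0\ge\ddot\Phi={}&\sum\mu_i\nabla^2v_i(\xi_i,\xi_i)-\nabla^2\varphi(\xi,\xi)+\sum\mu_i\langle p_i,Z(t_i)+2\tau_iY'(t_i)\rangle\\&+2\dot\mu_+\big(\langle p_+,\xi_+\rangle-\langle p_-,\xi_-\rangle\big)+\ddot\mu_+md-\partial_\varepsilon^2(\alpha\beta d^2).\end{aligned}$$
The acceleration sum equals $\langle p,\sum\mu_iZ(t_i)\rangle+\sum\mu_iO(|t_i|d^2)$, which is $O(\alpha\beta d)$.

From $\dot\alpha=O(\alpha d)$, $\dot\beta=O(\beta d)$ and $\ddot\alpha=\ddot\beta=0$ we get
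$$\dot\mu_+=O(\alpha\beta/d),\qquad\ddot\mu_+=O(\alpha\beta),\qquad\partial_\varepsilon^2(\alpha\beta d^2)=O(\alpha\beta d^4).$$
Moreover $\langle p_i,\xi_i\rangle=\langle p,\xi\rangle+O(d^2)$. So the whole second line of $\ddot\Phi$ is $O(\alpha\beta d)$. Finally,
$$-\nabla^2v_i(\xi_i,\xi_i)\le B_i(\xi_i,\xi_i)=B_i(V_i\xi,V_i\xi)+O(|t_i|d^3).$$
Together with (2), this proves (3). ∎

## 3. Proof of Theorem 1

If $u$ is concave, take $W=u$. Conversely, assume (B). Let $W=u$ outside the compact set $D_0$, and choose an open set $D$ with $D_0\subset D\Subset\Omega$.

Normalize $h$ so that $h\ge0$ on $\bar D$ and $h''\le-2$ along unit speed geodesics in $\bar D$. Then chords in $D$ satisfy
$$h(z)\ge\sum\mu_ih(x_i)+\alpha\beta.\tag{5}$$
Fix $\Lambda$ bounding $|\nabla u|$, $|\nabla W|$, $\|\nabla^2u\|+1$ and $\|\nabla^2W\|$ on $\bar D$.

### Step 1. A regularized operator

For $0<\eta<1$ and $B\ge0$ put
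$$G(x,r,s,B)=\frac1\eta\int_0^\eta F^+(x,r,s+t,B)\,dt+\eta\,(r-h(x)).$$
Then $G\to F^+$ locally uniformly as $\eta\to0$. For fixed $\eta$, the following hold.

(a) $G-\eta r$ is nondecreasing in $r$ and in the eigenvalues of $B$.

(b) $G(x,r,\theta s,\theta^{2\delta}B)\le G(x,r,s,B)$ for $0<\theta\le1$. Indeed, $\theta s+t=\theta'(s+t)$ for some $\theta'\in[\theta,1]$, so (F1) and (F3) apply to the integrand.

(c) By (F2) and (5), chords in $D$ satisfy
$$G\Big(z,\sum\mu_ir_i,s,\sum\mu_iB_i\Big)\le\sum\mu_iG(x_i,r_i,s,B_i)-\eta\alpha\beta .$$

(d) On compact sets, $G$ is Lipschitz in $s$. By convexity, also $G(x,r,s,B+t)\le G(x,r,s,B)+Ct$ there for $0\le t\le1$.

Call $(x,r,p,A)$, with $x\in D$, *$\sigma$-admissible* if there is a matrix $B\ge A$ with
$$0\le B\le\Lambda+h(x),\qquad|p|\le\Lambda+h(x),\qquad G(x,r,|p|,B)\le\sigma.\tag{6}$$
This is a closed condition. Let $\mathcal S_\sigma$ be the set of continuous $v$ with $u\le v\le W$ such that $(x,v(x),\nabla\varphi(x),-\nabla^2\varphi(x))$ is $\sigma$-admissible whenever $\varphi\in C^2$ touches $v$ from above at $x\in D$.

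In local coordinates, (6) gives $D^2v\ge-C$ in the viscosity sense. So the members of $\mathcal S_\sigma$ are locally semiconvex in $D$ (see [ALL]), and hence locally Lipschitz. The constants are independent of $v$, $\sigma$ and $\eta$. By this equicontinuity and the usual stability of subsolutions [CIL, §4], the supremum of a nonempty subfamily of $\mathcal S_\sigma$ lies in $\mathcal S_\sigma$.

### Step 2. Restoring concavity

**Lemma 5.** *For each $\eta$ there is $\varepsilon_0>0$, independent of $\sigma$, with the following property. Suppose that $v\in\mathcal S_\sigma$, that $w$ is concave, and that $w-\varepsilon_0\le v\le w\le W$. Then $\mathcal S_\sigma$ contains a concave function.*

*Proof.* We may assume that $v$ is the largest member of $\mathcal S_\sigma$ below $w$.

Take $L=\Lambda+\max_{\bar D}h$ in Lemma 4. Let $d_0\le d_1$ be smaller than the injectivity radius on $\bar D$ and than $\frac13\operatorname{dist}(D_0,\partial D)$. It will be decreased below, in a way depending only on $\eta$ and the fixed data. Put $\varepsilon_0=d_0^4/6$, and define
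$$\hat v(z)=\sup\Big\{\sum\mu_iv(x_i)-\alpha\beta d^2:\ \text{chords with }\gamma(0)=z,\ d\le d_0\Big\}.$$
Chords with $\alpha\beta=0$ are given the value $v(z)$.

We have $v\le\hat v\le w$, so $\hat v=u$ outside $D_0$. Near $D_0$ the chords lie in $D$ and form a compact family. Hence $\hat v$ is continuous and the supremum is attained.

We claim that $\hat v\in\mathcal S_\sigma$. Let $\varphi$ touch $\hat v$ from above at $z\in D$. If $\hat v(z)=v(z)$, then $\varphi$ touches $v$ and we are done. Otherwise $z\in D_0$, and an optimal chord has $\alpha,\beta>0$.

*The constraint $d\le d_0$ is inactive.* Say $\alpha\le\beta$, and let $x_0$ be the midpoint of the optimal chord. Compare with the chord from $x_-$ to $x_0$, which still contains $z$. After division by $\alpha$, optimality gives
$$\frac{v(x_-)+v(x_+)-2v(x_0)}d\ge\beta d^2-\Big(\beta-\frac d2\Big)\frac{d^2}4\ge\frac38d^3 .$$
The numerator is at most $2\varepsilon_0$, because $w$ is concave. So $d^4\le16\varepsilon_0/3<d_0^4$.

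*Jets at the endpoints.* The function $\Phi$ of Lemma 4, formed with $v_\pm=v$, therefore has an interior local maximum at this chord. It is semiconvex in $(x_-,x_+,\mu_+)$. Subtract a quartic to make the maximum strict, and apply Jensen's lemma and Alexandrov's theorem [CIL, Appendix]. We obtain chords converging to the optimal one, at whose endpoints $v$ is twice differentiable, and along which $D\Phi\to0$ and $D^2\Phi\le o(1)$.

The jets of $v$ at these endpoints are $\sigma$-admissible. Their Hessians are bounded below by semiconvexity. They are bounded above by the inequality for the diagonal blocks of $D^2\Phi$. A subsequence thus converges to $\sigma$-admissible jets $(x_i,r_i,p_i,A_i)$ with $r_i=v(x_i)$. Let $B_i$ be corresponding matrices in (6). Lemma 4 applies to smooth functions $v_i$ having these jets.

*Admissibility at $z$.* Put $B=\sum\mu_iV_iB_iV_i+C\alpha\beta d$. Then $B\ge-\nabla^2\varphi(z)$ and $B\ge0$. By (2), (3) and (5), for small $d_0$,
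$$\max(\|B\|,|p|)\le\Lambda+\sum\mu_ih(x_i)+2C\alpha\beta d\le\Lambda+h(z).$$
Since $B_i\ge0$, the min-max principle shows that the ordered eigenvalues of $V_iB_iV_i$ are at most those of $\theta_i^{2\delta}B_i$. Also $\hat v(z)\le\sum\mu_ir_i$. So (a)–(d), (2) and (3) give
$$\begin{aligned}G(z,\hat v(z),|p|,B)&\le\sum\mu_iG(x_i,r_i,|p|,\theta_i^{2\delta}B_i)-\eta\alpha\beta+C'\alpha\beta d\\&\le\sum\mu_iG(x_i,r_i,\theta_i|p_i|,\theta_i^{2\delta}B_i)-\eta\alpha\beta+C''\alpha\beta d\\&\le\sigma-(\eta-C''d_0)\alpha\beta .\end{aligned}$$
Here $C''$ depends only on $\eta$ and the fixed data. Taking $d_0\le\eta/C''$ proves the claim.

By maximality, $\hat v=v$. Hence every unit speed geodesic satisfies
$$v(\gamma(t))+v(\gamma(-t))-2v(\gamma(0))\le8t^4$$
for small $t$. A continuous function of one variable with nonpositive upper symmetric second derivative is concave. So $v$ is concave. ∎

### Step 3. Descent from $W$

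Let $\sigma_\eta$ be the maximum of $G(x,u,|\nabla u|,-\nabla^2u+\eta)$ over $\{x\in\bar D:\nabla^2u(x)\le\eta\}$. By (1) and continuity, $\sigma_\eta\to0$ as $\eta\to0$.

Suppose that $w\ge u$ is concave and that $w(x)\le u(x)+\varepsilon$ at some $x\in\bar D$. Then the symmetric second differences of $u$ along geodesics through $x$ are at most $2\varepsilon$. Since $\nabla^2u$ is uniformly continuous near $\bar D$, we can fix $\varepsilon\in(0,\varepsilon_0]$, independent of $w$ and $x$, for which this forces $\nabla^2u(x)\le\eta$.

It follows that, for concave $w\in\mathcal S_\sigma$,
$$v=\max(w-\varepsilon,u)\in\mathcal S_{\sigma'},\qquad\sigma'=\max(\sigma-\eta\varepsilon,\sigma_\eta).$$
Indeed, at points where $v=u$ we use $B=-\nabla^2u+\eta$, and at the other points we use (a). By Lemma 5, $\mathcal S_{\sigma'}$ contains a concave function.

The concave function $W$ lies in $\mathcal S_\sigma$ for some $\sigma$. After finitely many steps we therefore obtain a concave $w_\eta\in\mathcal S_{\sigma_\eta}$.

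### Step 4. Comparison

Along a sequence $\eta\to0$, the $w_\eta$ converge uniformly to a concave $w$ with $u\le w\le W$. Let $\varphi$ touch $w$ from above at $x\in D$. By stability, $|\nabla\varphi(x)|\le L$, and there is $B\ge-\nabla^2\varphi(x)$ with $0\le B\le L$ and
$$F(x,w(x),|\nabla\varphi(x)|,B)\le0.\tag{7}$$

Suppose that $F$ is strictly increasing in $r$. If $c=\max(w-u)>0$, then (7) with $\varphi=u+c$ contradicts (1).

In the other case of (F4), subtract (1) from (7) and use $w\ge u$. This gives
$$\mathcal M^+(\nabla^2(w-u))+C|\nabla(w-u)|\ge0$$
in the viscosity sense, where $\mathcal M^+$ is a Pucci maximal operator. The function $w-u\ge0$ has compact support, so it vanishes by the strong maximum principle.

In both cases $u=w$ is concave. ∎

**Proposition 6.** *Let $\bar\Omega$ be compact, with smooth boundary of positive definite second fundamental form. Let $\phi\in C^2(\bar\Omega)$ be positive in $\Omega$, with $\phi=0$ and $\nabla\phi\ne0$ on $\partial\Omega$. Then $u=\log\phi$ satisfies (B), for any open interval $I$ containing its values.*

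*Proof.* On $\partial\Omega$, the form $\nabla^2\phi$ is negative definite on $\ker d\phi$. So there are $C>0$ and $0<\rho<1/C$ with $\nabla^2\phi\le C\,d\phi\otimes d\phi$ on $\{\phi\le\rho\}$.

For small $\tau$, choose a smooth nonincreasing $g$ such that
$$g=e^{Ct}/t\ \text{ on }(0,\tau],\qquad g\ge\max(e^{Ct}/t,1/\tau)\ \text{ on }[\tau,\rho/2],\qquad g=0\ \text{ on }[\rho,\infty).$$
Define $\Theta$ by $\Theta'=e^{-Ct}g$ and $\Theta=\log$ on $(0,\tau]$. Then $\Theta''\le-C\Theta'$, so $W=\Theta(\phi)$ is concave.

We have $\Theta\ge\log$ on $(0,\rho/2]$, and $\Theta(\rho/2)\ge\log\tau+(\rho/2-\tau)/(e\tau)$. Hence $W\ge u$ for small $\tau$. To keep the values in $I$, compose $W$ with a suitable smooth, concave, nondecreasing function that is the identity on $(-\infty,\max u]$. ∎

## 4. Proof of Theorem 2

The next lemma holds on any Riemannian manifold. Let $x$ denote normal coordinates at $o$.

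**Lemma 7.** *Let $p,T\in T_oM$ with $|T|=1$, and let $A\ge0$ have kernel $\mathbb RT$. There is a smooth $f$ near $o$ with*
$$f(o)=0,\qquad\nabla f(o)=p,\qquad\nabla^2f(o)=-A,$$
*whose largest Hessian eigenvalue is $\ell=-|x|^2+O(|x|^3)$, and for which $\nabla^3f(o)$ does not depend on $A$. Along $\gamma(s)=\exp_o(sT)$,*
$$\nabla f(\gamma(s))=p+\tfrac12s^2\mathcal Rp+O(s^3).\tag{8}$$

*Proof.* Take $f=\langle p,x\rangle-\frac12A(x,x)+Q_3+Q_4$, where $Q_j$ is a homogeneous polynomial of degree $j$. Write $H=\nabla^2f$. Near $o$ the eigenvalue $\ell$ is simple, hence smooth.

Adding $Q_j$ changes $\ell$ by $\partial_T^2Q_j+O(|x|^{j-1})$. The map $\partial_T^2$ is onto the homogeneous polynomials of degree $j-2$. So we can choose $Q_3$, and then $Q_4$, to obtain the stated expansion of $\ell$.

The tensor $\nabla H(o)$ involves only $p$ and $Q_3$, and $d\ell_o(X)=(\nabla_XH)(T,T)$. So $Q_3$ can be chosen independently of $A$.

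Finally, at $o$ we have $H(T,\cdot)=0$, and the Ricci identity gives
$$(\nabla_TH)(T,X)=(\nabla_XH)(T,T)+\langle\mathcal Rp,X\rangle=\langle\mathcal Rp,X\rangle .$$
This proves (8). ∎

We now prove Theorem 2. Choose $T$ so that the smallest and largest eigenvalues $k_0$ and $K_0>0$ of $\mathcal R|_{T^\perp}$ have ratio $\delta$. In rank one, every $T$ works. In higher rank, every $T$ with $\mathcal R\ne0$ works, because each vector is tangent to a two-dimensional flat.

Let $E,p\in T^\perp$ be unit eigenvectors for $k_0$ and $K_0$ respectively. Let $P$ be the orthogonal projection onto $T^\perp$. Apply Lemma 7 with $A=2P+N\,E\otimes E$, and put
$$q[f]=-\Delta f+f-N|\nabla f|^\kappa .$$
This function is smooth near $o$, and $q[f](o)=2(n-1)\ge2$.

In what follows, $O(1)$ means bounded independently of $N$. Let $E_j$ be an orthonormal eigenbasis of $A|_{T^\perp}$, with eigenvalues $A_j\ge2$. The second-order perturbation formula for a simple eigenvalue gives, at $o$,
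$$-2n=\Delta\ell=(\Delta H)(T,T)+2\sum_j\frac{|(\nabla H)(T,E_j)|^2}{A_j}.$$
Hence $(\Delta H)(T,T)=O(1)$. Since the Ricci tensor is parallel and $H(T,\cdot)=0$ at $o$, commuting derivatives gives
$$\nabla^2(\Delta f)(T,T)=(\Delta H)(T,T)+2\operatorname{tr}(\mathcal RH)=-2Nk_0+O(1).$$
By (8), $\nabla^2(|\nabla f|^\kappa)(T,T)=\kappa K_0$. Therefore
$$\nabla^2q[f](T,T)=N(2k_0-\kappa K_0)+O(1).$$
Fix $N$ so large that this is negative.

Now add $c|Px|^4$ to $f$. This preserves the expansion of $\ell$, and changes $q[f]$ by $-4c(n+1)|Px|^2+O(|x|^3)$. For large $c$ we get $\nabla^2q[f](o)<0$. So on any sufficiently small closed ball $\bar\Omega$ about $o$,
$$q[f]>1,\quad\nabla^2q[f]<0,\quad|f|<1,\quad\nabla f\ne0,\quad\nabla^2f\le-\tfrac12|x|^2 .$$

Choose $\zeta\in C_c^\infty(\Omega)$ with $\zeta\le0$ and $\nabla^2\zeta(o)>0$. Put $u=f+\varepsilon\zeta$ and $q=q[u]$. For small $\varepsilon>0$, the first four properties above persist. The function $u$ solves the required equation, and it is not concave at $o$. Condition (B) holds with $W=f$.

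Condition (LS) says that $\int-\nabla^2u(\dot\gamma,\dot\gamma)>0$ on unit speed segments starting at $\partial\Omega$. This is clear for segments that miss $\operatorname{supp}\zeta$. On the remaining segments, the corresponding integral for $f$ has a positive lower bound. So (LS) holds for small $\varepsilon$. ∎

## 5. Proof of Theorem 3

### Step 1. A convex wedge

For some unit $T\in T_oM$, the operator $\mathcal R|_{T^\perp}$ is not scalar. Otherwise any two planes sharing a line would have the same curvature, and then all planes would. Choose orthonormal eigenvectors $E_1,E_2\perp T$ with eigenvalues $k_1>k_2$.

Lemma 7 gives functions $f_1,f_2$, concave near $o$, with
$$\nabla f_{1,2}(o)=\tfrac{\sqrt3}2E_1\pm\tfrac12E_2 .$$
Let $f_0=\rho^2-|x|^2$ with $\rho$ small. Then $\Omega_\infty=\{f_0>0,\ f_1>0,\ f_2>0\}$ is a convex domain.

Near $o$ we use coordinates $(z,y)$. Here $y=(f_1,f_2)$, and $z=(s,z')\in\mathbb R^{n-2}$ consists of the normal coordinates orthogonal to $E_1,E_2$, with $s=\langle x,T\rangle$. In these coordinates $\Omega_\infty$ is $\{y\in Q\}$, where $Q$ is the open positive quadrant. At $o$ we have $\partial_s=T$, and the Hessian of each coordinate function vanishes on $(T,T)$. Hence
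$$\nabla_{\partial_s}\partial_s=0\quad\text{at }o.\tag{9}$$

Put
$$L_z=\sum_{i,j=1}^2\langle\nabla f_i,\nabla f_j\rangle(z,0)\,\partial_{y_i}\partial_{y_j}.$$
Let $\omega(z)$ be the angle between $\nabla f_1$ and $\nabla f_2$ at $(z,0)$. There is a linear map $y\mapsto\zeta_z(y)\in\mathbb C$, smooth in $z$, that takes $L_z$ to the Laplacian and $Q$ to the sector $|\arg\zeta|<(\pi-\omega)/2$. Set
$$\nu(z)=\frac\pi{\pi-\omega(z)},\qquad S(z,y)=\operatorname{Re}\,\zeta_z(y)^{\nu(z)} .$$
Then $S$ is positive and $L_z$-harmonic in $Q$, and it vanishes on $\partial Q$.

The point $\exp_o(sT)$ has coordinates $z=(s,0)$ and $y=O(s^3)$. So (8) gives
$$\tan\frac{\omega(s,0)}2=\frac1{\sqrt3}\Big(1-\frac{k_1-k_2}2s^2\Big)+O(s^3).$$
Consequently
$$\nu(0)=\tfrac32,\qquad\nu_s(0)=0,\qquad\nu_{ss}(0)<0.\tag{10}$$

### Step 2. The expansion at the edge

Write $y=e^\tau(\cos\theta,\sin\theta)$, with $(\tau,\theta)\in\Sigma=\mathbb R\times(0,\pi/2)$. Expansions of the following kind are classical (compare [CD]). We include a proof of the case we need.

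**Lemma 8.** *Let $0<\phi\in H_0^1(\Omega_\infty)$ solve $-\Delta\phi=\lambda\phi+c_0$, with constants $\lambda,c_0\ge0$. Then near $o$*
$$\phi=c(z)S(z,y)+\mathcal E,$$
*where $c$ is smooth, $c(0)>0$, and $\mathcal E$ and all its $(z,\tau,\theta)$-derivatives are $O(|y|^{7/4})$.*

*Proof.* Restrict $z$ to a small closed ball $U$ on which $|\nu-\frac32|<\frac1{10}$. Let $X_a$ be the space of functions $v$ such that $e^{-a\tau}v$ and all its derivatives lie in $L^2(U\times\Sigma)$. By Sobolev embedding, such a $v$ and all its $(z,\tau,\theta)$-derivatives are $O(|y|^a)$. Below, $\chi$ denotes an arbitrary smooth cutoff supported in a fixed small neighbourhood of $o$.

*Initial regularity.* Difference quotients in $z$ show that all $z$-derivatives of $\phi$ are in $H^1$ near $o$ and vanish on the faces. The Dirichlet integral in $y$ is conformally invariant, and Poincaré's inequality holds in $\theta$. So these functions and their first $(\tau,\theta)$-derivatives lie in $L^2(dz\,d\tau\,d\theta)$.

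After multiplication by $|y|^2$, the equation is uniformly elliptic in $(\tau,\theta)$ on a half-strip, for each fixed $z$. Its coefficients are bounded with all derivatives. The terms containing $z$-derivatives have order at most one in $(\tau,\theta)$. Apply the Dirichlet elliptic estimates on unit pieces of the strip, sum them, and integrate in $z$. Induction on the order in $(\tau,\theta)$, and within it on the order in $z$, gives $\chi\phi\in X_0$.

*The model problem.* We use Kondrat'ev's theorem for a plane sector [Ko]: if $a\notin\nu(z)\mathbb Z$, then
$$L_z:e^{a\tau}(H^{j+2}\cap H^1_0)(\Sigma)\to e^{(a-2)\tau}H^j(\Sigma)$$
is an isomorphism for each $j\ge0$. (These weighted norms are preserved, up to equivalence, by linear changes of $y$. In log-polar coordinates for $\zeta_z$, the Fourier transform and sine series reduce the operator to the multipliers $(a+i\xi)^2-l^2\nu^2$, $l\ge1$.)

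The inverse depends smoothly on $z$. So for $a\in\{1,\frac74\}$ and $g\in X_{a-2}$, there is $v\in X_a$ that vanishes on the faces and solves $L_zv=g$.

If an $L_z$-harmonic function on $Q$ vanishes on the sides, its sine coefficients are combinations of $|\zeta_z|^{\pm l\nu}$. Hence such a function is zero if it is $O(1+|y|)$. It is a multiple of $S$ if it is $O(1+|y|^{7/4})$.

*Two improvements.* The operator $\Delta-L_z$ is a sum of smooth multiples of $y_l\partial_y^2$, $\partial_y\partial_z$, $\partial_z^2$, $\partial_y$ and $\partial_z$. Each of these maps elements of $X_a$ with bounded support in $y$ into $X_{a-1}$. Also $\chi c_0\in X_{a'-2}$ for $a'<2$. Thus, if $\chi\phi\in X_a$ for all $\chi$, then
$$L_z(\chi\phi)\in X_{a'-2}\qquad\text{whenever }a'\le a+1\text{ and }a'<2 .$$

First take $(a,a')=(0,1)$, and solve $L_zv=L_z(\chi\phi)$ with $v\in X_1$. The difference $\chi\phi-v$ is $L_z$-harmonic and $O(1+|y|)$, so it vanishes. Hence $\chi\phi\in X_1$.

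Next take $(a,a')=(1,\frac74)$. In the same way, $\chi\phi=c(z)S+\mathcal E$ with $\mathcal E\in X_{7/4}$. Evaluating at one fixed $y$ shows that $c$ is smooth.

*Positivity of $c(0)$.* Write $\zeta_0(y)=\varrho e^{i\vartheta}$ with $|\vartheta|\le\pi/3$, and put
$$\psi=\varrho^{8/5}\big(\cos\tfrac85\vartheta+\tfrac1{20}\big)-|z|^2 .$$
The bracket is negative on the faces. Near $o$,
$$\Delta\psi=\tfrac1{20}\big(\tfrac85\big)^2\varrho^{-2/5}+O\big(1+(|z|+\varrho)\varrho^{-2/5}\big)>0 .$$
Take $\varrho_0$ small. Each boundary point of $\{\psi>0,\ \varrho<\varrho_0\}$ either has $\psi=0$ or lies in a fixed compact subset of $\Omega_\infty$. Since $\phi$ is positive and superharmonic, $\phi\ge\varepsilon\psi$ on this set for some $\varepsilon>0$.

So $\phi\ge\varepsilon\varrho^{8/5}$ where $z=0$ and $\vartheta=0$. As $\frac85<\frac74$, this forces $c(0)>0$. ∎

### Step 3. A nonconvex superlevel set

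Let $\phi$ be the first eigenfunction or the torsion function of $\Omega_\infty$. Fix $y_*\in Q$. Let $\Psi(s,\tau)$ be the value of $\log\phi$ at $z=(s,0)$, $y=e^\tau y_*$. By Lemma 8,
$$\Psi=\nu(s,0)\,\tau+\Psi_0(s)+O(e^{\tau/8})\qquad(\tau\to-\infty),$$
where $\Psi_0$ is smooth, and this expansion may be differentiated twice. At $s=0$, (10) gives
$$\Psi_\tau\to\tfrac32,\qquad\Psi_s,\ \Psi_{s\tau},\ \Psi_{\tau\tau}=O(1),\qquad\Psi_{ss}=\nu_{ss}(0)\,\tau+O(1).$$

At these points $|d\log\phi|=O(1/|y|)$, again by Lemma 8. By (9) and $\partial_\tau=y\cdot\partial_y$, the vectors $\nabla_{\partial_s}\partial_s$, $\nabla_{\partial_s}\partial_\tau$ and $\nabla_{\partial_\tau}\partial_\tau$ are all $O(|y|)$ there. So the connection terms in the Hessian are bounded. For $X=\partial_s-(\Psi_s/\Psi_\tau)\partial_\tau$ we obtain
$$d\phi(X)=0,\qquad\nabla^2\log\phi\,(X,X)=\nu_{ss}(0)\,\tau+O(1)\longrightarrow+\infty .$$
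Thus at some interior point of $\Omega_\infty$,
$$d\phi\ne0,\quad\text{and}\quad\nabla^2\phi(X,X)>0\ \text{ for some }X\in\ker d\phi.\tag{11}$$
Property (11) gives $\phi$ a strict local minimum along a geodesic, so some superlevel set is not convex. It is also stable under small local $C^2$ perturbations of $\phi$.

### Step 4. Smoothing

For large $N$, put
$$\Omega_N=\{x\in\Omega_\infty:\ e^{-Nf_0}+e^{-Nf_1}+e^{-Nf_2}<1\}.$$
The defining function has positive definite Hessian. So $\Omega_N\Subset\Omega_\infty$ is a smooth convex domain with positive definite second fundamental form.

These domains increase to $\Omega_\infty$, so $\bigcup_NH^1_0(\Omega_N)$ is dense in $H_0^1(\Omega_\infty)$. By their variational characterizations and the simplicity of the first eigenvalue, the torsion functions and normalized first eigenfunctions of $\Omega_N$ converge in $H^1$ to those of $\Omega_\infty$. By interior estimates, they converge in $C^2_{\rm loc}$. Hence both satisfy (11) for large $N$. ∎
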